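\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\eqref}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pm}{\hat P^-}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Existence and classification of persistent poles\\ in free surface hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study potential flow of a deep ideal fluid with a free surface in terms of the conformal map $z(w,t)$, the function $R=1/z_w$ and the complex velocity $V$. Lushnikov and Zakharov showed that at a persistent pole of $R$ of order $n$, the order $p$ of the pole of $V$ is at most $\lfloor n/2\rfloor$. It was not known whether a moving fluid can have such a pole at all. We prove that for positive gravity a finite energy solution with a persistent pole of orders $(n,p)$ exists if and only if $p=0$ or $p=\lfloor n/2\rfloor$.
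\end{abstract}

\section{Introduction}

Consider a two-dimensional potential flow of an ideal incompressible fluid of infinite depth, at rest at infinity, with gravity $g$ and without surface tension. Let $z(w,t)$ be the conformal map of the lower half-plane $\C^-$ onto the fluid, with $z-w\to0$ at infinity. The line $w=u\in\R$ is mapped onto the free surface. Let $\Pi(w,t)$ be the complex potential. In the variables
\[
R=1/z_w,\qquad V=\I R\,\Pi_w
\]
the Euler equations take the form found by Dyachenko \cite{D},
\begin{equation}\label{RV}
\begin{gathered}
R_t=\I(UR_u-RU_u),\qquad V_t=\I(UV_u-RB_u)+g(R-1),\\
U=\Pm(R\bar V+\bar RV),\qquad B=\Pm(V\bar V).
\end{gathered}
\end{equation}
Here $\hat P^\pm=\frac12(1\mp\I\hat H)$ and $\hat Hy(u)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{y(u')}{u'-u}du'$, so $\Pm$ keeps the Fourier modes $e^{\I\xi u}$ with $\xi<0$. The map and the potential are recovered from
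\begin{equation}\label{zPi}
z_t=\I Uz_w,\qquad \Pi_t=\I U\Pi_w-B+\I g(z-w).
\end{equation}
Off the real line we put $\bar y(w)=\overline{y(\bar w)}$. Eqs. \e{RV} continue into $\C^+$ with
\begin{equation}\label{UBplus}
U=R\bar V+\bar RV-\bar U,\qquad B=V\bar V-\bar B,
\end{equation}
where all barred functions are analytic and $\bar R\ne0$.

A solution has a \emph{persistent pole of type} $(n,p)$, $n\ge1$, $p\ge0$, if on some time interval $R$ and $V$ continue analytically into $\C^+$ up to a point $a(t)$ where $R$ has a pole of order exactly $n$ and $V$ a pole of order exactly $p$. The value $p=0$ means that $V$ is analytic there. The point $a$ and the continued functions are assumed to be $C^1$ in $t$. As in \cite{LZ}, other singularities are allowed elsewhere.

Tanveer \cite{T} found by short-time asymptotics that a simple pole of $R$ in the initial data generically splits at once into two branch points. Dyachenko, Dyachenko, Lushnikov and Zakharov \cite{DDLZ} excluded type $(1,1)$ and observed that local analysis does not decide type $(1,0)$. (The persistent poles of $z_w$ studied there are zeros of $R$, a different object.) Lushnikov and Zakharov \cite[Theorem 1]{LZ} obtained necessary conditions for every $n$, among them $p\le\lfloor n/2\rfloor$. They also excluded nontrivial rational solutions with a single pole of order at most two. Their Remark 4 records that the only known example is a motionless fluid with $g=0$, and expects at most rare exceptions to nonexistence. We know of no later example.

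In this paper we determine exactly which types occur. The first theorem is proved in Section \ref{s:orders}.

\begin{theorem}\label{t1}
Let $g$ be real. If a solution of \e{RV} has a persistent pole of type $(n,p)$, then $p=0$ or $p=\lfloor n/2\rfloor$. If $p=0$ and $n\ge2$, the pressure gradient vanishes at the point $z(\bar a(t),t)$ of the fluid.
\end{theorem}

The main result is the converse, proved in Sections \ref{s:local}--\ref{s:proof}.

\begin{theorem}\label{t2}
Let $g>0$, $n\ge1$, and $p=0$ or $p=\lfloor n/2\rfloor$. For every sufficiently large integer $M$ there are $T>0$ and a solution of \e{RV} on $[0,T]$ such that
\begin{itemize}
\item[(a)] $(R-1,V)$ is bounded in $H^{M-1/2}(\R)\times H^M(\R)$, the free surface is a graph, $z-w$ and $\Pi$ vanish at infinity, and the energy is finite;
\item[(b)] the solution has a persistent pole of type $(n,p)$ on $[0,T]$.
\end{itemize}
\end{theorem}

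\begin{remark}
The bound of \cite{LZ} is thus attained for every $n$, while all intermediate orders $0<p<\lfloor n/2\rfloor$ are impossible. Theorem \ref{t2} also settles the case $(1,0)$ left open in \cite{DDLZ}.
\end{remark}

\begin{remark}
The initial data in Theorem \ref{t2} are special and need not be small. They have as many derivatives as we wish, but not infinitely many, so they are not rational. We make no claim about long times, about $g\le0$, or about solutions analytic along the entire surface.
\end{remark}

\begin{remark}
A pole persists if finitely many derivatives of the velocity at $z(\bar a,t)$ obey certain relations \emph{at all times}. We meet these infinitely many conditions by the choice of initial data. The mechanism is the microseism effect of Longuet-Higgins \cite{LH}: two opposing short waves produce a pressure oscillation that reaches deep into the fluid. We fix one wave and use the other to generate the required function of time. Symbols with phase proportional to $|\xi|^{1/2}$, which we need for this, were used by Alazard, Baldi and Han-Kwan \cite{ABH} to control water waves by an applied pressure. No external force acts here. The view of the continued solution as a flow of ``virtual fluid'' comes from \cite{DDLZ,DDZ}.
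\end{remark}

\section{Orders of persistent poles in $R$ and $V$ variables}\label{s:orders}

In this section we prove Theorem \ref{t1}. As in \cite{W,HIT}, introduce
\begin{equation}\label{bA}
\begin{aligned}
b&=-\I(U-R\bar V)=2\im\Pm(\bar RV),\\
A&=g+\I(\bar VV_u-B_u)=g+2\im\Pm(V\bar V_u).
\end{aligned}
\end{equation}
On the real line both are real, and $A=g+\frac1{2\pi}\int\frac{|V(u)-V(u')|^2}{(u-u')^2}du'\ge g$. With $D_t=\p_t+b\p_u$, Eqs. \e{RV} and \e{zPi} give
\begin{equation}\label{Dt}
D_tz=\I\bar V,\qquad D_tV=AR-g,\qquad D_tR=Rb_u-\I R^2\bar V_u.
\end{equation}
We pass to the freely falling frame:
\[
Z=z+\I gt^2/2,\qquad f=-\I V-\I gt,\qquad \zeta=\bar Z,\qquad F=\bar f .
\]
Then $D_tZ=F$, $D_t\zeta=f$, $D_tf=-\I AR$ and $D_tF=\I A\bar R$. In $\C^+$ the function $\zeta$ is a local coordinate, $F$ is analytic, and $D_t=\p_t+f\p_\zeta$ in the coordinates $(\zeta,t)$. For $\rho=Z_\zeta=\bar R/R$ we obtain
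\begin{equation}\label{virt}
\rho_t+(f\rho)_\zeta=F_\zeta,\qquad \rho\,D_tf+D_tF=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\zeta_*(t)$ be the position of the pole, $s=\zeta-\zeta_*$ and $\phi=f-\dot\zeta_*$. Time derivatives are now taken at fixed $s$. The function $\rho$ has a zero of order exactly $n$, so $\rho_t=O(s^n)$. Eqs. \e{virt} become
\[
F_s=(\phi\rho)_s+\rho_t,\qquad (\phi^2\rho)_s+F_t=-\rho f_t-\phi\rho_t=O(s^{n-p}).
\]
Since $F$ is analytic, the first equation gives $p\le n$ and $F=F_0(t)+O(s^{n-p})$. Hence
\begin{equation}\label{key}
(\phi^2\rho)_s=-\dot F_0+O(s^{n-p}).
\end{equation}
If $p\ge1$, then $\phi^2\rho$ has order exactly $n-2p$. If $n-2p<0$, the left side of \e{key} has a pole. If $n-2p\ge2$, it has a zero of order $n-2p-1$, which lies in $[1,n-p)$. Both are impossible, so $p=\lfloor n/2\rfloor$.

If $p=0$ and $n\ge2$, then \e{key} gives $\dot F_0=0$, and the first equation gives $F_s(0,t)=0$. Therefore the fluid at $z(\bar a,t)$ has zero acceleration in the falling frame, so the pressure gradient vanishes there.
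\end{proof}

\section{Conditions for the persistence of a pole}\label{s:local}

In this section we reduce persistence to the vanishing of a function $h(t)\in\C^L$. Fix $(n,p)$ as in Theorem \ref{t2}. We keep the pole at a constant $\zeta_*$ and put $s=\zeta-\zeta_*$. With $\mu=f\rho$ and $\nu=\mu+F$, Eqs. \e{virt} read
\begin{equation}\label{cons}
\rho_t=(2F-\nu)_s,\qquad \nu_t=-\big((\nu-F)^2/\rho\big)_s .
\end{equation}
For $p\ge1$ let $q=n-p$ and $\varkappa=n-2p\in\{0,1\}$. System \e{cons} has the \emph{model solutions}
\begin{equation}\label{model}
\begin{aligned}
&\rho=s^n,\quad \mu=0,\quad F=0&&\text{for }p=0,\\
&\rho=s^n,\quad \mu=s^q,\quad F=s^q-\varkappa t&&\text{for }p\ge1 .
\end{aligned}
\end{equation}
We look for nearby solutions in a form that is preserved when the first $L$ Taylor coefficients of $F$ are those of a certain polynomial $\mathcal T$.

\emph{Case $p=0$.} Write $\rho=s^nY$ and $\nu=s^{n+1}\Theta_1$ with $Y(0)\ne0$. Put $L=n+1$ and $\mathcal T=0$. If $F=O(s^L)$, the right sides of \e{cons} are $O(s^n)$ and $O(s^{n+1})$. Thus $Y_t$ and $\Theta_{1,t}$ are analytic at $s=0$.

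\emph{Case $p\ge1$.} Write
\[
\nu+\varkappa t=2s^qY,\qquad \rho=s^nY^2(1+\Theta),\qquad F+\varkappa t=s^qY(1-\Phi),
\]
where $Y(0)\ne0$, $\Theta=s^{p+1}\Theta_1$ and $\Phi=O(s^{p+1})$. Then $\mu=s^qY(1+\Phi)$. Let
\[
E=\frac{(1+\Phi)^2}{1+\Theta}-1=2\Phi-\Theta+O(s^{2p+2}).
\]
Eqs. \e{cons} become $2s^qY_t=-(s^\varkappa E)_s$ and $\rho_t=-2(s^qY\Phi)_s$. The first shows that $Y_t$ is analytic. The second gives
\begin{align*}
s^pY\Theta_t&=-2\Phi_s-2\Big(\frac qs+\frac{Y_s}Y\Big)\Phi+(1+\Theta)\Big(E_s+\frac{\varkappa E}s\Big)\\
&=-2\Big(\frac ps+\frac{Y_s}Y\Big)\Phi-\Theta_s-\frac{\varkappa\Theta}s+O(s^{2p+1}).
\end{align*}
Hence $\Theta_{1,t}$ is analytic if $F=\mathcal T+O(s^L)$, where $L=n+p+2$ and $\mathcal T$ is the Taylor polynomial of degree less than $L$ of
\[
s^qY\Big(1+\frac{s\Theta_s+\varkappa\Theta}{2(p+sY_s/Y)}\Big)-\varkappa t .
\]

Now let $F$ be any given function, and let $F_{<L}$ be its Taylor polynomial of degree less than $L$. The \emph{modified system} is \e{cons} with $F$ replaced by $F-F_{<L}+\mathcal T$, regarded as a system for $(Y,\Theta_1)$. We denote by $h(t)\in\C^L$ the coefficients of $F_{<L}-\mathcal T$ along its solution.

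\begin{lemma}\label{l1}
For each $m\ge1$ there is $K=K(n,m)$ with the following property. Let $F$ be analytic in a disc about $s=0$ and continuous in $t$. Let the initial values of $\rho,\nu$ be analytic there and agree with \e{model} up to $O(s^K)$. Then the modified system has a unique solution in a smaller disc for a short time, and:
\begin{itemize}
\item[(a)] if $h\equiv0$, it solves \e{cons}, $\rho$ has a zero of order exactly $n$, and $f=\mu/\rho$ has a pole of order exactly $p$;
\item[(b)] if $F$ is smooth in $t$, then $\p_t^m\mathcal T$ is bounded in terms of the initial data and of bounds for $\p_t^jF$, $j<m$;
\item[(c)] if moreover $\p_t^jF(s,0)$ agrees with \e{model} up to $O(s^K)$ for $j<m$, then $h^{(j)}(0)=0$ for $j<m$.
\end{itemize}
For a compact family of data and functions $F$, the disc and the time are uniform and $h$ depends continuously on them.
\end{lemma}

\begin{proof}
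The right side of the modified system contains one derivative $\p_s$. Otherwise it is built from products, reciprocals of nonvanishing functions, finitely many Taylor coefficients, and exact divisions by powers of $s$. In the sup norms on discs of radii $\varrho'<\varrho$ comparable to a fixed small number, it is therefore Lipschitz with constant $C/(\varrho-\varrho')$ near the initial data. Under this condition Nishida's Cauchy--Kovalevskaya theorem \cite{N} gives a unique local solution. Continuous dependence follows from uniqueness and Montel's theorem.

Statement (a) holds by construction. For (b), differentiate the system $m-1$ times in $t$ and apply Cauchy's estimates. The same differentiation shows that $\p_t^j\mathcal T(0)$, $j<m$, depends on only finitely many Taylor coefficients of the data and of $\p_t^{i}F(s,0)$, $i<m$. The model solves the modified system with $h\equiv0$, which gives (c).
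\end{proof}

\section{Solutions on the real line and their continuation}\label{s:real}

Let $\cH$ be the space of pairs $X=(R-1,V)\in H^{M-1/2}\times H^M$ with spectrum in $\xi\le0$, and write \e{RV} as $X_t=\mathcal F(X)$. We work with $|R-1|\le3/4$. The notation $O(H^\sigma)$ stands for a term bounded in $H^\sigma$ in terms of $\|X\|_\cH$. Let $D=-\I\p_u$ and $\Lambda=\omega(D)$, where $\omega(\xi)$ is smooth, positive and equal to $|\xi|^{1/2}$ for $|\xi|\ge1$. Put
\[
r=\p_u^MR,\qquad v=\p_u^MV,\qquad \beta=|R|/A^{1/2}.
\]

If $y_1,y_2$ have negative spectrum, the bilinear symbol of
\[
\p_u^N\Pm(y_1\bar y_2)-\bar y_2\,\p_u^Ny_1-N\,\p_u\bar y_2\,\p_u^{N-1}y_1
\]
is $O(|\xi_1|^{N-2}\xi_2^2)$. Therefore
\begin{align*}
\p_u^MU&=\bar Vr+\bar Rv+O(H^{1/2}),\\
\p_u^{M+1}U&=\bar Vr_u+\bar Rv_u+(M+1)\bar V_ur+O(L^2),\\
\p_u^MB&=\bar Vv+O(H^1),\\
\p_u^{M+1}B&=\bar Vv_u+(M+1)\bar V_uv+O(H^1).
\end{align*}
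Applying $\p_u^M$ to \e{RV} and using \e{bA}, we obtain
\begin{equation}\label{rv}
D_tr=-|R|^2\Lambda^2v+c_1r+O(L^2),\qquad D_tv=Ar+c_2v+O(H^{1/2}).
\end{equation}
The coefficients $c_1,c_2$ are polynomials in $R,V,U$, their conjugates and first derivatives. All coefficients used below have at least $M-10$ bounded derivatives in $u$. Our symbolic calculus needs only a fixed number of them.

\begin{lemma}\label{l2}
Let $g>0$, $X_0\in\cH$ and $|R_0-1|\le1/2$.
\begin{itemize}
\item[(a)] There is a unique solution bounded in $\cH$ on an interval $[0,T_0]$. The bound and $T_0$ depend only on a bound for $\|X_0\|_\cH$. The solution is smooth if $X_0\in H^\infty$, and it depends continuously on $X_0$ in $C([0,T_0];H^{M-1})$.
\item[(b)] Let $X_0$ be analytic near the closure of $\Omega=\{|\re w-u_*|<d,\ \im w<y_*\}$, where $d\le1$. Then for some $C$ the solution is analytic and bounded in the set where $\mathsf d(w,t):=\operatorname{dist}(w,\C\setminus\Omega)-Ct>0$.
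\end{itemize}
\end{lemma}

\begin{proof}
Let $J_\epsilon=e^{-\epsilon|D|}$, which acts on $\cH$ as the shift $w\mapsto w-\I\epsilon$. Solve the ordinary differential equation $X_t=J_\epsilon\mathcal F(J_\epsilon X)$ in $\cH$. Consider
\[
\mathcal E=\|\Lambda^{-1}r\|_{L^2}^2+\|\beta v\|_{L^2}^2+\|X\|_{L^2}^2,
\]
with $\beta$ computed from $J_\epsilon X$. We differentiate $\mathcal E$ using \e{rv}. The transport terms reduce to bounded commutators. So does the sum of the two coupling terms, because $\beta^2A=|R|^2$. Also $[J_\epsilon,\beta^2]$ maps $L^2$ to $H^1$ uniformly in $\epsilon$. Thus $\dot{\mathcal E}\le C(\mathcal E)$, and a subsequence converges to a solution as $\epsilon\to0$.

The rest of (a) follows from \cite[Theorem 1]{HIT}. That theorem gives local well-posedness for $|z_w|\ge c>0$ and $\p_u^j(z_w-1,V)\in L^2\times\dot H^{1/2}$, $j\le k$, for every $k\ge1$. It also gives continuation as long as two low-order norms stay bounded, and both are controlled here by $\|X\|_\cH$.

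For (b) we estimate the regularized solutions. If $\im w\le\epsilon$, then $X_t(w)$ is analytic and bounded by the Sobolev estimate. If $\im w>\epsilon$, then by \e{UBplus} it is a polynomial in $X$ and $X_w$ at $w-2\I\epsilon$, of first degree in $X_w$, with bounded analytic coefficients. By induction on the height, $X(t)$ is analytic near the closure of $\Omega$.

We now use a weighted norm as in \cite{C}. Let $C_0$ bound $X_0$ and $\p_wX_0$ in $\Omega$, and let $\mathcal N=\sup\mathsf d^{1/2}|X_w|$ over $\mathsf d>0$ up to the current time. Downward shifts do not decrease $\mathsf d$. So, as long as $|X|\le C_0+1$,
\[
|X_t|\le C_1(1+\mathcal N)\mathsf d^{-1/2},\qquad |X_{tw}|\le3C_1(1+\mathcal N)\mathsf d^{-3/2},
\]
the second bound by Cauchy's estimate. Integration in $t$ gives
\[
\mathcal N\le C_0+6C_1(1+\mathcal N)/C,\qquad |X|\le C_0+2C_1(1+\mathcal N)/C .
\]
For large $C$ these bounds close uniformly in $\epsilon$. Montel's theorem finishes the proof.
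\end{proof}

\section{Time derivatives of the velocity inside the fluid}\label{s:time}

Define $V^{(0)}=V$ and $V^{(j+1)}=(\p_t-\I U\p_u)V^{(j)}$, with time derivatives eliminated by \e{RV}. By \e{zPi}, $V^{(j)}$ is the $j$th time derivative of $V$ at fixed $z$. From now on
\[
m=4M+2 .
\]
In this section we isolate the only term of $V^{(m)}$ that is not controlled by $\|X\|_\cH$.

\begin{lemma}\label{l3}
Let
\[
Q=-4\I\cdot16^M\,R\,\p_u\Pm\big[A^{2M+1}|R|^{4M}\re(r\bar v)\big].
\]
Then $V^{(j)}(w)$ for $j<m$, and $V^{(m)}(w)-Q(w)$, extend to bounded polynomials on $\cH$, uniformly for $w$ in compact subsets of $\im w<0$.
\end{lemma}

\begin{proof}
Call a \emph{field} any finite sum of expressions built from $R-1$, $V$ and their conjugates by products, $\p_u$ and $\hat P^\pm$. Each multilinear component of a field has a symbol $\mathfrak p(\xi_1,\xi_2,\dots)$, which is unique almost everywhere once symmetrized in identical arguments. Let $\xi_0=\sum_{i\ge1}\xi_i$ be the output frequency and $\langle\xi\rangle=1+|\xi|$.

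\emph{Step 1: a rough bound.} We claim that the symbols of $V^{(j)}$ satisfy
\begin{equation}\label{rough}
|\mathfrak p|\le C\langle\xi_0\rangle^C\max_{i\ge1}\langle\xi_i\rangle^{j/2}\prod_{i\ge1}\langle\xi_i\rangle .
\end{equation}
As in \cite{W}, we use the Calder\'on commutators
\[
\mathcal C_N(y_1,\dots,y_N;y_0)=\frac1\pi\,\mathrm{p.v.}\!\int\prod_{i=1}^N\Big(\frac1{u'-u}\int_u^{u'}y_i\Big)\frac{y_0(u')}{u'-u}\,du',
\]
so that $\mathcal C_0=\hat H$. Their symbols are averages of $\I\operatorname{sgn}$, hence bounded by $1$. Differentiation along the flow of $b$ gives
\[
D_t\mathcal C_N(y_1,\dots;y_0)=\sum_{i=0}^N\mathcal C_N(\dots,D_ty_i+b_uy_i,\dots)-(N+1)\,\mathcal C_{N+1}(b_u,y_1,\dots;y_0).
\]
For $y$ with positive spectrum we have $\Pm(Vy)=\frac\I2[\hat H,V]y$, and so
\begin{equation}\label{comm}
\p_u\Pm(Vy)=\tfrac\I2\,\mathcal C_1(V_u;y)+\tfrac12V_uy .
\end{equation}

Consider expressions built by products and the $\mathcal C_N$ from the factors $\p_u^l(R-1)$, $\p_u^lV$ and their conjugates. Give these factors the \emph{costs} $\max(l-\frac12,0)$ and $\max(l-1,0)$ respectively. Costs add in a monomial, and the cost of a sum is the largest cost of its terms. By \e{bA} and \e{comm}, each of $U,b,b_u,A,A_u$ can be written with cost $0$.

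The operator $\p_u$ raises the cost by at most $1$. We check that $D_t$ raises it by at most $\frac12$. By \e{Dt}, $D_tR$ and $D_tV$ have cost $0$. For $l\ge1$, $\p_u^lD_tR$ has cost at most $l$, and $\p_u^lD_tV=\p_u^{l-1}(A_uR+AR_u)$ has cost at most $l-\frac12$. The commutator terms $\p_u^ib\,\p_u^{l+1-i}$, $1\le i\le l$, do not raise the cost of a factor. The rule for $D_t\mathcal C_N$ does the rest.

Now $\p_ty=D_ty+b_uy-\p_u(by)$. Hence $\p_t^jU$ and $\p_t^jV$ are sums of $u$-derivatives of expressions of cost at most $j/2$. Finally, $V^{(j)}$ is a sum of products of derivatives of $U$ and $V$ with at most $j$ time derivatives in total. Each factor has negative spectrum, so its output frequency lies in $[\xi_0,0]$. The outer $u$-derivatives therefore contribute only a power of $\langle\xi_0\rangle$. This proves \e{rough}. The field $Q$ satisfies \e{rough} with $j=m$ directly.

\emph{Step 2: the response to a short wave.} This step is algebraic and holds for every real $g$. Perturb $X$ by a packet $(\mathbf r,\mathbf v)$ with carrier $e^{-\I ku}$. Both $X$ and the envelope of the packet have compact spectrum, and $k$ is large. For a field $\mathcal P$, let $\mathcal P^\sharp$ be the part that is bilinear in the packet and its conjugate.

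On terms linear in the packet, $\Pm$ is the identity and $\hat P^+$ is zero. Hence, by the Leibniz rule, $\mathcal P^\sharp$ is a finite sum of linear operators, independent of $k$, applied to \emph{densities}
\[
\p_u^l\mathbf y_1\cdot\bar{\mathbf y}_2,\qquad \mathbf y_1,\mathbf y_2\in\{\mathbf r,\mathbf v\}.
\]
The \emph{degree} of a density is $2l-N_V$, where $N_V$ counts its factors $\mathbf v$. We write $\simeq$ for equality up to terms of lower degree.

The linearization of \e{RV} on the packet is
\[
D_t\mathbf r=-\I|R|^2\mathbf v_u+(\cdots)\mathbf r+(\cdots)\mathbf v,\qquad D_t\mathbf v=A\mathbf r+(\cdots)\mathbf v,
\]
where the dots are functions of $X$. The time derivative of a density $e$ is therefore $-be_u$ plus densities of degree at most one higher. Set
\[
e_N=\re\big(|D|^N\mathbf r\cdot\bar{\mathbf v}\big),\qquad
e_N'=\re\big(A|D|^N\mathbf r\cdot\bar{\mathbf r}-|R|^2|D|^{N+1}\mathbf v\cdot\bar{\mathbf v}\big),
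\]
of degrees $2N-1$ and $2N$. Then
\begin{equation}\label{dens}
\p_t|\mathbf v|^2\simeq2Ae_0,\qquad \p_te_N\simeq e_N',\qquad \p_te_N'\simeq-4A|R|^2e_{N+1}.
\end{equation}
The chain rule gives $(\mathcal P_t)^\sharp=\p_t\mathcal P^\sharp+\mathcal P'(X)\mathcal F^\sharp$, where
\[
U^\sharp=2\Pm e_0,\qquad \mathcal F^\sharp\simeq\big(\I(U^\sharp R_u-RU^\sharp_u),\ \I U^\sharp V_u\big)
\]
have degree $-1$.

We have $V^{(1)}=-\I R(B_u+\I g)-g$, so $V^{(1)\sharp}=-\I R\,\p_u\Pm|\mathbf v|^2$. Collecting the terms of degree $-1$ in $V^{(2)\sharp}$, we find
\begin{align*}
V^{(2)\sharp}\simeq{}&-2\I R\,\p_u\Pm(Ae_0)\\
&+\I R\,\p_u\Pm\big[\I U^\sharp(B_u+\I g)-\I U^\sharp V_u\bar V+\I\overline{U^\sharp}\,V\bar V_u\big].
\end{align*}
By \e{bA} and its conjugate, the bracket equals $-A(U^\sharp+\overline{U^\sharp})+\overline{U^\sharp}(g+\I\bar B_u)$. The first term is $-2Ae_0$, and $\Pm$ annihilates the second. Thus $V^{(2)\sharp}\simeq-4\I R\,\p_u\Pm(Ae_0)$.

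At each later step, the terms coming from $\mathcal F^\sharp$ and from $-\I U\p_u$ have lower degree than those coming from \e{dens}. Therefore
\begin{equation}\label{hess}
\begin{aligned}
V^{(2N+2)\sharp}&\simeq-4\I R\,\p_u\Pm\big[A(-4A|R|^2)^Ne_N\big],\\
V^{(2N+3)\sharp}&\simeq-4\I R\,\p_u\Pm\big[A(-4A|R|^2)^Ne_N'\big].
\end{aligned}
\end{equation}
In particular $V^{(j)\sharp}$ has degree at most $j-3$ for $j\ge1$. Since $\re(\p_u^M\mathbf r\,\p_u^M\bar{\mathbf v})\simeq e_{2M}$, we also have $V^{(m)\sharp}\simeq Q^\sharp$. So for each field $\mathcal P$ in the lemma, $\mathcal P^\sharp$ has degree at most $4M-2$.

\emph{Step 3: combining the two bounds.} Evaluation at $w$ multiplies the symbol by $e^{\I\xi_0w}$, which absorbs all powers of $\langle\xi_0\rangle$. Linear terms are then trivially bounded. For the others, order the inputs so that $|\xi_1|\ge|\xi_2|\ge\cdots$, and let
\[
\Xi=1+|\xi_0|+\sum_{i\ge3}|\xi_i| .
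\]
If $|\xi_1|\le2\Xi$, we can share the $m/2$ derivatives in \e{rough} among the three largest frequencies. This gives $|\mathfrak p|\le C\langle\xi_0\rangle^C\prod_{i\ge1}\langle\xi_i\rangle^{m/6+1}$. As $m/6+1<M-1$ for large $M$, every weighted input has its Fourier transform in $L^1$.

If $|\xi_1|>2\Xi$, fix $\xi_0,\xi_3,\xi_4,\dots$. The symbol is built from linear forms and signs of partial sums of frequencies, and these signs do not change in this range. So $\mathfrak p$ is a polynomial in $\xi_1$. By Step 2 its degree is at most $2M-1+N_V/2$, where $N_V$ counts the inputs $V,\bar V$ among the first two. On $2\Xi<|\xi_1|<3\Xi$ this polynomial obeys \e{rough}. Extrapolating from that interval gives
\[
|\mathfrak p|\le C\langle\xi_0\rangle^C|\xi_1|^{2M-1+N_V/2}\prod_{i\ge3}\langle\xi_i\rangle^5 .
\]
The exponent of $|\xi_1|$ is exactly the sum of the Sobolev indices of the first two inputs, and $|\xi_2|$ is comparable to $|\xi_1|$. The Cauchy--Schwarz inequality in $\xi_1$ and $L^1$ bounds in the other variables complete the proof.
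\end{proof}

\section{Prescribing derivatives at the initial time}\label{s:jets}

In this section we arrange the hypothesis of Lemma \ref{l1}(c). Call a function \emph{band-limited} if its Fourier transform is smooth and compactly supported.

\begin{lemma}\label{l4}
Let $\gamma=(\gamma_{jl})$, $0\le j<m$, $0\le l<K_1$, be any complex numbers. There are a point $w_*$ on the negative imaginary axis and a finite-dimensional affine family $X_{\mathbf c}\in\cH$ of band-limited data, with $|R-1|<1/4$ near $\mathbf c=0$, such that for
\[
\mathcal J(X)=\big((R\p_w)^lV^{(j)}(w_*)\big)_{j,l}
\]
the map $\mathbf c\mapsto\mathcal J(X_{\mathbf c})$ is a local diffeomorphism taking $0$ to $\gamma$.
\end{lemma}

\begin{proof}
The substitution $(V,g)\to(\alpha V,\alpha^2g)$ multiplies $V^{(j)}$ by $\alpha^{j+1}$. Taking $\alpha$ large and using the implicit function theorem, we reduce to the case $g=0$, $\gamma=0$.

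Let $y=\varepsilon u$ and $w_*=-\I/\varepsilon$. Consider finite sums
\[
R=1+\sum_{k\ge1}R_k(y)e^{-\I ku},\qquad V=\varepsilon V_0(y)+\sum_{k\ge1}V_k(y)e^{-\I ku},
\]
with band-limited envelopes, $V_0$ having negative spectrum. For small $\varepsilon$ every field is a finite sum of harmonics whose envelopes are polynomials in $\varepsilon$. On the zeroth harmonic, $\Pm$ acts in the variable $y$.

Each term of \e{RV} with $g=0$ is a product of functions with negative spectrum and contains a derivative. So the zeroth harmonics of all time derivatives of $X$ are $O(\varepsilon)$. At order $\varepsilon^0$ and fixed $y$, these time derivatives are given by the $2\pi$-periodic version of \e{RV}, in which $\Pm1=1/2$, with one change. The zeroth harmonic of $U$ has an additional imaginary part. This only adds a translation in $u$, which does not affect means.

For periodic data $(\mathcal R,\mathcal V)$ and $j\ge1$, let $\mathcal M_j(\mathcal R,\mathcal V)$ be the $(j-1)$th time derivative of the mean of $|\mathcal V|^2$. It is a real polynomial, homogeneous of degree $j+1$ in $\mathcal V$. From $V^{(1)}=-\I RB_u$ we see that the zeroth harmonic of $V^{(j)}$ is
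\begin{equation}\label{zero}
-\I\varepsilon\,\p_y\Pm\mathcal M_j(y)+O(\varepsilon^2),
\end{equation}
where $\mathcal M_j(y)$ is evaluated on the periodic profile at $y$. The other harmonics are exponentially small at $w_*$. Hence, up to nonzero constant factors, $\varepsilon^{-l-1}\mathcal J_{jl}$ tends as $\varepsilon\to0$ to
\begin{equation}\label{lim}
\p_y^lV_0(-\I)\quad(j=0),\qquad \int\frac{\mathcal M_j(y)}{(y+\I)^{l+2}}\,dy\quad(j\ge1).
\end{equation}
The convergence is $C^1$ on finite-dimensional affine families of envelopes.

No $\mathcal M_j$ vanishes identically. This is clear for $j=1$. For $j\ge2$ apply \e{hess} at $R=1$, $V=\theta(y)e^{-\I u}$ with real $\theta\not\equiv0$, where $A=\theta^2+O(\varepsilon)$. Use the packet $(\alpha_1,\alpha_2)\theta(y)e^{-\I ku}$. In the zeroth harmonic of $V^{(j)\sharp}$, take the coefficient of $\varepsilon k^N\alpha_1\bar\alpha_2$ if $j=2N+2$, and of $\varepsilon k^N|\alpha_1|^2$ if $j=2N+3$. It is a nonzero multiple of $\p_y\Pm$ of a power of $\theta$. By \e{zero}, $\mathcal M_j\not\equiv0$. We can therefore fix trigonometric polynomials $\mathcal R,\mathcal V$ with $|\mathcal R-1|<1/8$ and $\mathcal M_j(\mathcal R,\mathcal V)\ne0$ for all $1\le j<m$.

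Take $R=1+\chi(y)(\mathcal R-1)$ and $V=\varepsilon V_0+\theta(y)\mathcal V$ with real $\chi,\theta$. First evaluate \e{lim} at
\[
\chi=1,\qquad V_0=0,\qquad \theta=\cos(K_2\vartheta),
\]
where $e^{\I\vartheta}=(y-\I)/(y+\I)$ and $K_2>2K_1$ is an integer. The forms $(y+\I)^{-l-2}dy$ have the same span as $e^{\I l\vartheta}d\vartheta$, $1\le l\le K_1$. Also $\mathcal M_j(y)$ is a nonzero multiple of $\theta^{j+1}$. So \e{lim} vanishes.

Its differential in $(V_0,\theta)$ is onto. Indeed, $V_0$ controls the components with $j=0$. A covector annihilating all variations of $\theta$ gives
\[
\sum_{j=1}^{m-1}\kappa_j(\vartheta)\cos^j(K_2\vartheta)\equiv0,
\]
with real trigonometric polynomials $\kappa_j$ of degree at most $K_1$. Looking at the frequencies near $jK_2$, from the largest $j$ downward, we get $\kappa_j=0$ for all $j$.

Choose finitely many bounded directions on which the differential is invertible. Approximate $\chi$, $\theta$ and these directions, boundedly and almost everywhere, by band-limited functions with $|\chi|\le2$. Then take $\varepsilon$ small. Both changes are small in $C^1$, so a nondegenerate zero survives.
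\end{proof}

\section{Interaction of opposing waves}\label{s:opp}

In this section we express the term $Q$ of Lemma \ref{l3} through the initial data. Let $g>0$ and $\sigma=A\beta\ge g^{1/2}/4$. Put
\[
c_3=c_2-\tfrac12b_u+D_t\log\beta,\qquad c=\tfrac12(c_1+c_3),\qquad
W_\pm=r\pm\I\beta\Lambda v+\frac{c_3-c_1}{2A}\,v .
\]
The functions $W_\pm$ are bounded in $H^{-1/2}$. Since $[b\p_u,\Lambda]=-\frac12b_u\Lambda$ up to order $-1/2$, Eqs. \e{rv} give
\begin{equation}\label{W}
\p_tW_\pm=\mathcal L_\pm W_\pm+O(L^2),\qquad \mathcal L_\pm=-b\p_u\pm\I\sigma\Lambda+c .
\end{equation}
Fix a smooth $\psi(\xi)$ equal to $1$ for $\xi\le-2$ and to $0$ for $\xi\ge-1$. Then $W_\pm=\psi(D)W_\pm+O(L^2)$. Let $\mathsf u(u,t)$ be the flow of $b$, and define
\[
\tau(u,t)=2\int_0^t\sigma(\mathsf u,t')\,\mathsf u_u^{-1/2}\,dt' .
\]
Its time derivative is bounded above and away from zero. We write $\langle y_1,y_2\rangle=\int y_1\bar y_2\,du$.

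\begin{lemma}\label{l5}
Let $\kappa(u,t)$ be real, Lipschitz in $t$, and bounded together with $M-10$ derivatives in $u$. For smooth solutions,
\[
\int\kappa\re(r\bar v)\,du=\tfrac12\im\langle S_tW_+(0),W_-(0)\rangle+O(1).
\]
Here $S_t$ has the symbol $\mathfrak m(u,t)e^{\I\tau(u,t)\omega}\omega^{-1}\psi(\xi)$, and $\mathfrak m(u,t)=\kappa(u,0)/\beta(u,0)+O(t)$. The constants depend only on the bounds for $\kappa$ and for $\|X\|_\cH$.
\end{lemma}

\begin{proof}
We have $r=\frac12(W_++W_-)+O(L^2)$ and $2\I\beta\Lambda v=W_+-W_-$. Operators of order $-1$ give bounded quadratic forms on $H^{-1/2}$. The operator $S_0=\beta^{-1}\Lambda^{-1}\kappa$ is self-adjoint up to order $-3/2$. Therefore the integral equals $\frac12\im\langle S_0W_+(t),W_-(t)\rangle+O(1)$.

Fix $t$. For $0\le t'\le t$ let $S(t')$ have the symbol
\[
\mathfrak s=\mathfrak n(u,t')e^{\I\varphi(u,t')\omega}\omega^{-1}\psi,
\]
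with $\varphi$ real, and with $\varphi=0$ and $\mathfrak n=\kappa/\beta$ at $t'=t$. This symbol lies in $S^{-1/2}_{1/2,1/2}$. We use two standard facts, each involving only finitely many symbol seminorms. Symbols in $S^{d}_{1/2,1/2}$ map $H^{\alpha}$ to $H^{\alpha-d}$ \cite{CV}. Their compositions with classical operators have the usual expansion, in which each step gains at least half an order \cite[Ch.~2]{K}.

Modulo $S^{-1}_{1/2,1/2}$, the operator $\p_{t'}S+S\mathcal L_++\mathcal L_-^*S$ then has the symbol
\[
D_{t'}\mathfrak s+(b_u+2\re c+2\I\sigma\omega)\mathfrak s+(\sigma_u\omega-b_u\xi)\mathfrak s_\xi+\tfrac\I2b_{uu}\xi\,\mathfrak s_{\xi\xi}+\omega_\xi(\sigma\mathfrak s)_u .
\]
For $\xi\le-1$ we have $\xi\omega_\xi=\omega/2$ and $\omega\omega_\xi=-1/2$. So, to the same accuracy, this symbol is
\[
\Big[\I\omega\,\mathfrak n\big(D_{t'}\varphi-\tfrac12b_u\varphi+2\sigma\big)+D_{t'}\mathfrak n+c_4\mathfrak n\Big]e^{\I\varphi\omega}\omega^{-1}\psi,
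\]
where $c_4$ is a polynomial in $\varphi,\varphi_u$ and the coefficients, independent of $\xi$.

Choose $\varphi$ and then $\mathfrak n$ to solve the two transport equations that make the bracket vanish. By \e{W}, $\langle SW_+,W_-\rangle$ then has a bounded derivative in $t'$. At $t'=0$ the first equation gives $\varphi=\tau(u,t)$, and we set $\mathfrak m(u,t)=\mathfrak n(u,0)$.
\end{proof}

\section{Existence of persistent poles}\label{s:proof}

In this section we prove Theorem \ref{t2}.

\begin{proof}
\emph{Step 1: the initial data.} Take $L$ and $K$ from Section \ref{s:local}. The function $F$ in \e{model} corresponds to the fluid velocity
\[
V=\I\bar F(z+\I gt^2/2-z_*,t)-gt .
\]
Let $\gamma_{jl}$ be its derivatives $\p_t^j\p_z^lV$ at $(z_*,0)$, for $j<m$ and $l<K_1=K+m$. Lemma \ref{l4} gives $w_*$ and $X_{\mathbf c}$. Put $a=\bar w_*$. For each solution below we take $z_*=z(w_*,0)$ and $\zeta_*=\bar z_*$.

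Choose points $u_1,\dots,u_{2L}$ with $|u_l|>2$ so that the vectors
\begin{equation}\label{basis}
\big((u_l-w_*)^{-2},\dots,(u_l-w_*)^{-L-1}\big)
\end{equation}
form a basis of $\C^L$ over $\R$. This is possible because the real and imaginary parts of these rational functions are linearly independent on every interval. Take real $\chi_l\in C_c^\infty$ with disjoint supports in $|u|>1$ and $\chi_l(u_l)=1$. Let $\chi=\sum\chi_l$.

Let $\mathcal B$ be the set of real $\lambda=(\lambda_1,\dots,\lambda_{2L})$ supported in $[0,1]$ with $\|\lambda_l\|_{L^2}\le1$. It is convex and weakly compact. With $\hat\lambda_l(\omega)=\frac1{2\pi}\int\lambda_l(\tau)e^{-\I\omega\tau}d\tau$, define the two opposing waves
\begin{align*}
G_-&=\sum_l\frac1{2\pi}\int e^{\I\xi(u-u_l)}\psi\,\omega^{-1/4}\,d\xi,\\
G_+&=\sum_l\chi_lG_l,\qquad G_l=\I\int e^{\I\xi(u-u_l)}\psi\,\omega^{1/4}\hat\lambda_l(\omega)\,d\xi .
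\end{align*}
Then $G_-\in H^{-1/2}$. Since $|d\xi|=2\omega\,d\omega$, the $G_l$ are bounded in $H^{-3/8}$, and $\lambda\mapsto G_+$ is continuous from the weak topology to $H^{-1/2}$. For a positive $\tilde\beta\in C_b^2(\R)$ bounded away from zero, put
\[
\tilde X=\p_u\Pm\Big[\chi\,\p_u^{-M-1}\psi(D)\Big(\frac{G_++G_-}2,\ \Lambda^{-1}\frac{G_+-G_-}{2\I\tilde\beta}\Big)\Big]\in\cH .
\]
This is the derivative of a Cauchy integral over the support of $\chi$. It is $O(w^{-2})$ at infinity and analytic in the strip $|\re w|<1$.

The model requires $R=\bar R/s^n$ and $V=\I\mu/s^n$ near $a$, with $\mu$ as in \e{model} and $s=\int_a^wdw/\bar R$. Let $\ell$ be the Laurent expansion of the corresponding pair $(R-1,V)$ through order $(w-a)^{K-1}$. It is a smooth function of the first $K+n$ Taylor coefficients of $R$ at $w_*$. We treat these coefficients as a parameter $\mathbf j$. For small $\delta,\eta>0$ and $0\le\epsilon\le1$, set
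\begin{equation}\label{data}
X_0=\Gamma\,(X_{\mathbf c}+\delta J_\epsilon\tilde X)+(1-\Gamma)^{K+2}\ell,\qquad \Gamma=\Big(\frac{w-a}{w-a-\eta}\Big)^{K+n}.
\end{equation}
Then $X_0=\ell+O((w-a)^K)$ at $a$. The only singularities of $X_0$ in $|\re w|<1$ are poles at $a$ and $a+\eta$. In $\C^-$ we have $\Gamma=1+O(\eta/|w-a|)$ and $X_0=O(w^{-2})$.

We determine $(\mathbf c,\mathbf j,\tilde\beta)$ by three conditions: $\mathcal J(X_0)=\gamma$; $\mathbf j$ consists of the actual Taylor coefficients of $R_0$; and $\tilde\beta$ is the actual function $\beta$ of $X_0$. By Lemma \ref{l3} these are smooth equations. At $\delta=\eta=0$ we have $X_0=X_{\mathbf c}$, so their Jacobian is triangular and invertible. The implicit function theorem solves them for small $\delta,\eta$, uniformly in $(\lambda,\epsilon)$.

We now fix $\delta$ and $\eta$; later constants may depend on them. The result is a continuous family $X_0(\lambda,\epsilon)\in\cH$ on the compact set $\mathcal B\times[0,1]$. It satisfies $|R_0-1|\le1/2$ and is smooth for $\epsilon>0$. The commutators of the multipliers with $\chi,\Gamma,\beta$ gain one derivative, uniformly in $\epsilon$. Hence
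\begin{equation}\label{W0}
W_\pm(0)=\delta\,\Gamma\chi J_\epsilon G_\pm+O(L^2).
\end{equation}

\emph{Step 2: the equation for $h$.} Let $\epsilon>0$. Lemma \ref{l2} gives a smooth solution on a uniform interval $[0,T]$. Its function $F$ is analytic in a fixed disc about $\zeta_*$. By Lemma \ref{l3}, $\p_t^jF$ is uniformly bounded there for $j<m$. Step 1 provides all the hypotheses of Lemma \ref{l1}. So, for smaller $T$, the function $h$ is defined, $h^{(j)}(0)=0$ for $j<m$, and $\p_t^m\mathcal T=O(1)$.

The time derivative at fixed $Z$ differs from that at fixed $z$ by $-\I gt\p_z$. Lemma \ref{l3} therefore gives
\[
h^{(m)}(t)=\int\boldsymbol\kappa(u,t)\re(r\bar v)\,du+O(1).
\]
Up to nonzero constants, the components of $\boldsymbol\kappa$ are the conjugates of
\[
A^{2M+1}(u)|R(u)|^{4M}\,\big(R(w)\p_w\big)^{i+1}(u-w)^{-1},\qquad 0\le i<L,
\]
taken at the point $w$ where $Z(w,t)=z_*$. At $t=0$ the derivatives here are an invertible triangular combination of the functions in \e{basis}. Thus the vectors $\boldsymbol\kappa(u_l,0)$ form a real basis of $\C^L$.

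Apply Lemma \ref{l5} to each real component of $\boldsymbol\kappa$. By \e{W0} and the definition of $G_-$,
\[
\langle S_tW_+(0),W_-(0)\rangle=\delta^2\sum_{l}\Big(\psi(D)\Lambda^{-1/4}J_\epsilon\chi\bar\Gamma S_t\Gamma\chi J_\epsilon G_+\Big)(u_{l})+O(1).
\]
We may replace the operator acting on each $G_{l'}$ by the one whose symbol is the product of the symbols. The error has order $-9/8$, so it maps $H^{-3/8}$ into $H^{3/4}\subset L^\infty$. At $u_l$ only $l'=l$ remains, and it contributes
\[
2\I\delta^2|\Gamma(u_l)|^2\,\mathfrak m(u_l,t)\int_0^\infty e^{\I\tau_l(t)\omega-2\epsilon\omega^2}\hat\lambda_l(\omega)\,d\omega+O(1),
\]
where $\tau_l(t)=\tau(u_l,t)$.

The last integral is bounded in $L^2(0,T)$ by Plancherel's theorem. Its real part is $\frac12\lambda_l^\epsilon(\tau_l(t))$, where $\lambda_l^\epsilon$ is a Gaussian mollification of $\lambda_l$. Since $\mathfrak m(u_l,t)$ differs by $O(t)$ from the real number $\kappa(u_l,0)/\beta(u_l,0)$, we obtain
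\begin{equation}\label{main}
h^{(m)}(t)=\sum_{l=1}^{2L}\mathbf k_l\big[\lambda_l^\epsilon(\tau_l(t))+E_l(t)\big],\qquad \|E_l\|_{L^2(0,T)}\le CT^{1/2}.
\end{equation}
Here each $\mathbf k_l$ is a positive multiple of $\boldsymbol\kappa(u_l,0)$. This basis depends continuously on $(\lambda,\epsilon)$, and $C$ is independent of $\lambda$, $\epsilon$ and $T$.

By Lemmas \ref{l1} and \ref{l2}, the functions $h\in C[0,T]$ and $\tau_l\in C^1[0,T]$ depend continuously on $(\lambda,\epsilon)\in\mathcal B\times[0,1]$. Letting $\epsilon\to0$, we see that \e{main} and the conditions $h^{(j)}(0)=0$, $j<m$, hold also for $\epsilon=0$, with $h\in H^m(0,T)$. Eq. \e{main} determines the $E_l$, and shows that they depend continuously on $\lambda$ in the weak topology of $L^2(0,T)$.

\emph{Step 3: the fixed point.} Let $\epsilon=0$. Map $\lambda$ to the vector of functions equal to $-E_l\circ\tau_l^{-1}$ on $[0,\tau_l(T)]$ and to zero elsewhere. For small $T$ this is a weakly continuous map of $\mathcal B$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. For this $\lambda$ we have $h^{(m)}=0$ on $[0,T]$, and hence $h\equiv0$.

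By Lemma \ref{l1}(a), system \e{cons} then has a solution in a disc about $s=0$, with the actual function $F$ and the actual initial data. For this solution $R=\bar R/\rho$ and $V=\I f-gt$ have poles of orders exactly $n$ and $p$ at the point $a(t)$ defined by $\zeta(a(t),t)=\zeta_*$.

\emph{Step 4: connection with the fluid.} It remains to show that this local solution is the analytic continuation of the flow. Choose a half-strip $\Omega$ as in Lemma \ref{l2}(b), with closure in $-1<\re w<0$. Take it so close to $a$ that it contains a small disc $\Delta$ inside the domain of the local solution. The data \e{data} are analytic near the closure of $\Omega$.

After decreasing $T$, the flow continues from $\C^-$ through $\Omega$ to $\Delta$, with $R\neq0$ in $\Delta$. There it solves \e{cons} with the same $F$ and the same initial data. By the uniqueness part of Nishida's theorem, the two solutions agree near the centre of $\Delta$ for a short time. This proves (b).

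Finally, $|R-1|\le3/4$ gives $\re z_w>0$, so $z$ is univalent and the surface is a graph. As $X_0=O(w^{-2})$, both $z-w$ and $\Pi$ are initially $O(w^{-1})$ and belong to $H^1(\R)$. By \e{zPi} they remain in $H^1(\R)$ with negative spectrum. Hence they vanish at infinity and the energy is finite, which proves (a).
\end{proof}

\end{document}
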